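\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\cro}{cr}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\triv}{\mathrm{triv}}

\begin{document}
\title[Bases and blocks of the periplectic $q$-Brauer category]{A short proof of the basis and block theorems for the periplectic $q$-Brauer category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Rui and Song: the basis theorem for the periplectic $q$-Brauer category, and the classification by $2$-cores of the blocks of this category and of its endomorphism algebras. The first proof works over any commutative ring and uses no quantum group, no isotopy argument and no confluence check. The second uses no Jucys--Murphy basis and no BGG reciprocity.
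\end{abstract}
\maketitle

\section{Introduction}
The periplectic Brauer algebras go back to Moon \cite{Mo}. Kujawa and Tharp \cite{KT} assembled them into a monoidal supercategory, and Coulembier \cite{Co} showed that their blocks in characteristic zero are labelled by $2$-cores. Ahmed, Grantcharov and Guay \cite{AGG} found a $q$-deformation $\B_{q,l}$ of these algebras. Rui and Song \cite{RS} then defined the periplectic $q$-Brauer category $\B$. Their work rests on a basis theorem, with the consequence $\B_{q,l}\cong\End_\B(l)$ \cite[Theorems~2.9 and 4.9]{RS}, and it ends with the classification of blocks \cite[Theorem~8.5]{RS}. (We follow the numbering of the September 2022 version.) We reprove both results in full, as Theorems~\ref{basis} and \ref{blocks}.

We know of two approaches to the basis theorem. In \cite{RS}, spanning comes from isotopies of tangles, and independence from a functor to modules over $\mathrm U_q(\mathfrak p_n)$. This functor depends on a Yang--Baxter equation, proved in \cite[\S3]{AGG} by long computations. Barbier \cite{Ba} uses rewriting instead, and Barbier and Schelstraete \cite{BS} extend that method to an affine version of $\B$. There the work lies in resolving a list of overlaps. The block theorem is proved in \cite{Co} and \cite{RS} by constructing a Murphy basis for each standard module and computing the action of Jucys--Murphy elements on it.

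Our proofs come from the second crossing $T'=T-(q-q^{-1})E$, where $T$ is the crossing and $E$ is a cap followed by a cup. The relations of $\B$ other than the braid relation imply that $T$ and $T'$ fail to satisfy the braid relation by the same amount. On tensor space, $T$ never raises a certain degree and $T'$ never lowers it. So the failure has degree zero, and in degree zero $T$ is an ordinary Hecke $R$-matrix. This gives the Yang--Baxter equation. Spanning reduces to three double cosets and a count. For the blocks, the recursion $X_{i+1}=T'_iX_iT_i$ defines Jucys--Murphy elements whose naturality is immediate. Their eigenvalues then follow from a single relation with the cap.

Several ingredients are borrowed. The operator on tensor space is that of \cite{AGG}, and the test vectors in Lemma~\ref{triangular} are those of \cite[\S4]{RS}. Jucys--Murphy elements are viewed as a natural transformation in \cite{CE}, and the two-step filtration in Lemma~\ref{weights} is modelled on the branching rules of \cite{Br,Co}. The invariant $\gamma$ and the anti-automorphism $\phi$ below come from \cite{Co,RS}, and the argument for vertical dominoes is essentially that of \cite[Lemma~8.2]{RS}. No result about $\B$ or $\B_{q,l}$ is quoted. We assume only standard facts on finite dimensional algebras and Hecke algebras.

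Section~2 gives the definitions, states the basis theorem and proves spanning. Section~3 completes its proof. Section~4 finds the Jucys--Murphy eigenvalues on standard modules, and section~5 classifies the blocks.

\section{The periplectic $q$-Brauer category}
In sections 2 and 3, $\Bbbk$ is a commutative ring, $q\in\Bbbk^\times$ and $z=q-q^{-1}$.

\subsection{The category and the algebras}
We use strict monoidal supercategories as in \cite{BE}. For a morphism $g$ we write $g_i=1_{i-1}\otimes g\otimes 1_j$, where $j$ is determined by the context. In a product the right factor is applied first.

\begin{Defn}[\cite{RS}]
The category $\B$ is the $\Bbbk$-linear strict monoidal supercategory with objects $\mathbb N$ generated by an even invertible crossing $T:2\to2$, an odd cup $u:0\to2$ and an odd cap $c:2\to0$, with the relations
\begin{itemize}
\item[(R1)] $T_1T_2T_1=T_2T_1T_2$,
\item[(R2)] $T^{-1}=T-z$,
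\item[(R3)] $c_1u_2=1$ and $c_2u_1=-1$,
\item[(R4)] $Tu=qu$ and $T_1T_2u_1=u_2$,
\item[(R5)] $cu=0$.
\end{itemize}
We put $E=uc$ and $T'=T-zE$.
\end{Defn}

By the super interchange law, generators on disjoint strands commute after relabelling, with a sign when both are odd. For example $c_1T_3=T_1c_1$, $c_1u_3=-u_1c_1$ and $c_1c_3=-c_1c_1$. By (R3), the \emph{bending} map
\begin{equation}\label{bend}
\Hom(m+1,s)\to\Hom(m,s+1),\qquad g\mapsto(g\otimes1)u_{m+1},
\end{equation}
is bijective. Its inverse is $g\mapsto\pm c_{s+1}(g\otimes 1)$.

Let $H_n$ be the Hecke algebra of $\mathfrak S_n$, with $(T_i-q)(T_i+q^{-1})=0$. We also write $H_n$ for its image in any algebra generated in part by the $T_i$.

\begin{Defn}[\cite{AGG}]
The algebra $\B_{q,l}$ has generators $T_i,E_i$ for $1\le i<l$. The $T_i$ satisfy the relations of $H_l$, generators whose indices differ by at least $2$ commute, and
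\begin{gather}
E_i^2=0,\quad T_iE_i=qE_i,\quad E_iT_i=-q^{-1}E_i,\quad E_iE_{i\pm1}E_i=-E_i,\label{alg1}\\
T_iT_{i+1}E_i=-E_{i+1}E_i=E_{i+1}T_iT_{i+1}.\label{alg2}
\end{gather}
\end{Defn}
Here \eqref{alg2} is the last pair of relations of \cite[Definition~5.1]{AGG}, rewritten using $T_i^{-1}=T_i-z$.

A \emph{diagram} is a composite of morphisms $T_i^{\pm1},u_i,c_i$, drawn as a tangle. Its \emph{connector} is the pairing of its endpoints by its strands. It is \emph{reduced} if it has no closed strand, no strand crosses itself, and no two strands cross twice.

\begin{Theorem}\label{basis}
\begin{itemize}
\item[(1)] Let $m+s$ be even. For each pairing of the $m+s$ endpoints choose any reduced diagram $m\to s$ with that connector. These diagrams form a basis of $\Hom(m,s)$.
\item[(2)] The assignment $T_i\mapsto T_i$, $E_i\mapsto E_i$ is an isomorphism $\B_{q,l}\cong\End(l)$.
\end{itemize}
\end{Theorem}
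The totally descending diagrams of \cite{RS} are one possible choice in (1). The proof is completed in section~3.

\subsection{Some relations}
\begin{Lemma}\label{rel}
The relations \textup{(R2)--(R5)}, without \textup{(R1)}, imply:
\begin{itemize}
\item[(1)] $c_2T_1T_2=c_1$, \ $c_1T_2u_1=-q$, \ $cT=-q^{-1}c$;
\item[(2)] $T'_2u_1=T_1u_2$, \ $c_2T'_1=c_1T_2$, \ $T'_2T'_1u_2=u_1$, \ $c_1T'_2T'_1=c_2$;
\item[(3)] $T_1T_2T_1-T_2T_1T_2=T'_1T'_2T'_1-T'_2T'_1T'_2$.
\end{itemize}
\end{Lemma}
\begin{proof}
(1) Bending $c_1T_2^{-1}$ gives $c_1T_2^{-1}u_3=c_1T_3u_2=T_1$, and bending $c_2T_1$ gives $c_2u_3T_1=T_1$. Hence $c_1T_2^{-1}=c_2T_1$. Next,
\[c_1T_1^{-1}u_2=c_1T_2u_1=c_1T_2^{-1}u_1=c_2T_1u_1=-q.\]
Since $c_1u_2=1$, the morphisms $cT^{-1}$ and $-qc$ agree after bending, so they are equal.

(2) By (R3), $T'_2u_1=T_1^{-1}u_2+zu_2=T_1u_2$ and $c_2T'_1=c_1T_2^{-1}+zc_1=c_1T_2$. Therefore $T'_1u_2=T_1u_2-zu_1=(T'_2-z)u_1$ and $c_1T'_2=c_1T_2-zc_2=c_2(T'_1-z)$. Finally $T'(T'-z)=1$, because $TE+ET=zE$ and $E^2=0$.

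(3) Replace one factor at a time:
\begin{align*}
T_1T_2T_1-T'_1T'_2T'_1&=z\,(T_1T_2E_1+T_1E_2T'_1+E_1T'_2T'_1),\\
T_2T_1T_2-T'_2T'_1T'_2&=z\,(E_2T_1T_2+T'_2E_1T_2+T'_2T'_1E_2).
\end{align*}
By (R4), (1) and (2), the three terms in either bracket are $u_2c_1$, $T_1u_2c_1T_2$ and $u_1c_2$.
\end{proof}

\subsection{Spanning sets}
Put $W_i=T_{2i}T_{2i+1}T_{2i-1}T_{2i}$, $W=W_1$ and $E^{[f]}=E_1E_3\cdots E_{2f-1}$. The subgroup $\mathfrak S_2\times\mathfrak S_{n-2}$ has at most three double cosets in $\mathfrak S_n$. Thus
\begin{equation}\label{double}
H_n=\sum_{x\in\{1,\,T_2,\,W\}}(H_2\otimes H_{n-2})\,x\,(H_2\otimes H_{n-2}),
\end{equation}
where terms that are undefined for small $n$ are omitted.

\begin{Lemma}\label{normal}
A morphism $m\to s$ that factors through the object $n$ lies in the sum of the spaces $H_s\,u_1^ac_1^b\,H_m$ with $s-2a=m-2b\le n$.
\end{Lemma}
\begin{proof}
By (R4) and Lemma~\ref{rel}(1), it suffices to treat words in $u_1$, $c_1$ and elements of Hecke algebras. We have $c_1u_1=0$, $c_1T_2u_1=-q$ and $c_1Wu_1=c_1u_3=-u_1c_1$. So \eqref{double} gives
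\[c_1H_ku_1\subseteq H_{k-2}+H_{k-2}\,u_1c_1\,H_{k-2}.\]
Applying this lowers the number of pairs in which a cap stands to the left of a cup. It does not increase the smallest object through which the word passes. When no such pair remains, move the Hecke factors outwards using $u_1h=(1_2\otimes h)u_1$ and $hc_1=c_1(1_2\otimes h)$.
\end{proof}

\begin{Lemma}\label{span}
The assignment in Theorem~\ref{basis}(2) is a surjective homomorphism. Moreover $\B_{q,l}=\sum_fH_lE^{[f]}H_l$, and this algebra is spanned by $(2l-1)!!$ elements.
\end{Lemma}
\begin{proof}
The relations \eqref{alg1} follow from (R3)--(R5) and Lemma~\ref{rel}(1). In $\End(l)$ all three terms of \eqref{alg2} equal $u_{i+1}c_i$. Surjectivity follows from Lemma~\ref{normal}, as $u_1^fc_1^f=\pm E^{[f]}$.

Now work in $\B_{q,l}$ and write $H=H_l$. By \eqref{alg2} the $E_i$ are conjugate to $E_1$ by units of $H$. Also $T_2E_1=-T_1^{-1}E_2E_1$ and $WE_1=E_3E_2E_1=E_3W$. Hence by \eqref{alg1}
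\begin{equation}\label{EW}
E_1T_2E_1=-qE_1,\qquad E_1WE_1=E_1E_3W=WE_1E_3=-E_1E_3.
\end{equation}
Let $\B'$ be the subalgebra generated by the $T_i,E_i$ with $i\ge3$. It commutes with $E_1$, and $E_1HE_1\subseteq E_1\B'$ by \eqref{double} and \eqref{EW}. So $H+HE_1\B'H$ is stable under right multiplication by $H$ and $E_1$, and it is therefore all of $\B_{q,l}$. As $\B'$ is a quotient of $\B_{q,l-2}$, induction gives $\B_{q,l}=\sum_fHE^{[f]}H$.

We claim that $E^{[f]}H_{2f}$ is spanned by $(2f-1)!!$ elements. We have $H_{2f}=\sum_{j=1}^{2f}T_j\cdots T_{2f-1}H_{2f-1}$. For odd $j<2f$, $E^{[f]}T_j=-q^{-1}E^{[f]}$. For even $j<2f$, the relation $E^{[f]}W_{j/2}=-E^{[f]}$ from \eqref{EW} gives
\[E^{[f]}T_j\cdots T_{2f-1}=-E^{[f]}T_{j+2}\cdots T_{2f-1}\,T_j^{-1}T_{j-1}^{-1}.\]
Descending induction on $j$ shows that
\[E^{[f]}H_{2f}=E^{[f]}H_{2f-1}=\sum_{j=1}^{2f-1}E_{2f-1}\bigl(E^{[f-1]}H_{2f-2}\bigr)T_{2f-2}\cdots T_j,\]
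and the claim follows by induction on $f$. Reading products backwards, with $q$ in place of $-q^{-1}$, gives the same bound for $H_{2f}E^{[f]}$.

Finally, $H$ is free of rank $\binom l{2f}$ over $H_{2f}\otimes H_{l-2f}$ on each side, and the factor $H_{l-2f}$ commutes with $E^{[f]}$. So $HE^{[f]}H$ is spanned by $\binom l{2f}^2((2f-1)!!)^2(l-2f)!$ elements. This is the number of connectors $l\to l$ with $f$ caps, and its sum over $f$ is $(2l-1)!!$.
\end{proof}

\section{The basis theorem}
\subsection{Tensor space}
In this subsection $q$ is an indeterminate. Let $V$ be free over $\mathbb Z[q^{\pm1}]$ on even vectors $v_1,\dots,v_n$ and odd vectors $v_{-1},\dots,v_{-n}$. We say that $v_i$ has \emph{colour} $|i|$. For each colour $a$, let $p^{(a)}$ be the projection onto $\langle v_a,v_{-a}\rangle$, and define odd maps by
\[u^{(a)}(1)=v_a\otimes v_{-a}+v_{-a}\otimes v_a,\qquad c^{(a)}(v_{\pm a}\otimes v_{\mp a})=\pm1,\]
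with $c^{(a)}$ zero on the other basis tensors. Put $u=\sum_au^{(a)}$ and $c=\sum_ac^{(a)}$. Let $P$ be the signed flip of $V\otimes V$. The Koszul sign rule gives
\begin{equation}\label{colour}
c_1^{(b)}u_2=p^{(b)},\quad c_2^{(b)}u_1=-p^{(b)},\quad c^{(b)}u^{(a)}=0,\quad P_2u_1^{(a)}=P_1u_2^{(a)}.
\end{equation}
Let $\theta_{ab}$ be $1$, $\frac12$ or $0$ according as $a<b$, $a=b$ or $a>b$. Let $\alpha_{aa}=\frac12(q+q^{-1})$, and $\alpha_{ab}=1$ for $a\neq b$. Define
\begin{equation}\label{T}
T=\sum_{a,b}\Bigl(\alpha_{ab}P\,(p^{(a)}\otimes p^{(b)})+z\theta_{ab}\bigl(p^{(a)}\otimes p^{(b)}+u^{(a)}c^{(b)}\bigr)\Bigr).
\end{equation}
Order the indices by $1\prec-1\prec2\prec-2\prec\cdots$. Then $T=R+zN$, where $N=\sum_{a<b}u^{(a)}c^{(b)}$ and
\[
R(v_i\otimes v_j)=\begin{cases}
\pm q^{\pm1}\,v_i\otimes v_i&\text{if $i=j$ and $\pm i>0$,}\\
r_{ij}\,v_j\otimes v_i+z\,v_i\otimes v_j&\text{if $i\prec j$,}\\
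r_{ji}^{-1}\,v_j\otimes v_i&\text{if $i\succ j$.}
\end{cases}
\]
Here $r_{a,-a}=q$, and $r_{ij}$ is the Koszul sign if $|i|<|j|$. In particular $T$ is defined over $\mathbb Z[q^{\pm1}]$.

The operator $R$ is a standard Hecke $R$-matrix (cf.\ \cite{Ji}), so it satisfies (R1) and (R2). Indeed, rescale each basis tensor by the product of the $r_{ij}$ over its inversions. This replaces every $r_{ij}$ by $1$. The tensors with a given multiset of indices then carry the usual formulas for a module induced from a rank one module of a parabolic subalgebra.

\begin{Prop}\label{functor}
The operators $T,u,c$ satisfy \textup{(R1)--(R5)}.
\end{Prop}
\begin{proof}
Relations (R3) and (R5) follow from \eqref{colour}. The formula for $R$ gives $Ru^{(a)}=qu^{(a)}$ and $c^{(a)}R=-q^{-1}c^{(a)}$. Hence $RN+NR=zN$, while $N^2=0$ and $Nu=0$. This proves (R2) and $Tu=qu$.

Since $\theta_{ab}-1=-\theta_{ba}$, the operator $T^{-1}=T-z$ is given by \eqref{T} with the coefficient of $p^{(a)}\otimes p^{(b)}$ changed to $-z\theta_{ba}$. By \eqref{colour}, both $T_2u_1$ and $T_1^{-1}u_2$ are then equal to
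\[\sum_{a,b}\Bigl(\alpha_{ab}P_2u_1^{(a)}+z\theta_{ab}\bigl(u_1^{(a)}-u_2^{(a)}\bigr)\Bigr)p^{(b)}.\]
This proves (R4), so Lemma~\ref{rel} applies.

Let $D$ be the common value of the two sides of Lemma~\ref{rel}(3). Grade $V^{\otimes3}$ by the sum of the colours. The operator $R$ preserves degree, $T=R+zN$ never raises it, and $T'=R-z\sum_{a\ge b}u^{(a)}c^{(b)}$ never lowers it. So $D$ preserves degree. It therefore equals the degree zero part of $T_1T_2T_1-T_2T_1T_2$, which is $R_1R_2R_1-R_2R_1R_2=0$.
\end{proof}

After specializing $q$, we obtain an action of $\B$ on the tensor powers of $\Bbbk\otimes V$ for any $\Bbbk$.

\subsection{Proof of Theorem~\ref{basis}}
Take $n=l$, and let $\pi$ be a pairing of $\{1,\dots,2l\}$. Number its pairs from $1$ to $l$. Let $v_\pi\in V^{\otimes2l}$ have $v_a$ and $v_{-a}$ in the two positions of the $a$-th pair. Let $\cro(\pi)$ be the number of quadruples $i<j<i'<j'$ with $\{i,i'\},\{j,j'\}\in\pi$. By the Jordan curve theorem, a diagram $2l\to0$ with connector $\pi$ has at least $\cro(\pi)$ crossings, and a reduced one has exactly $\cro(\pi)$.

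\begin{Lemma}\label{triangular}
Let $d:2l\to0$ be a reduced diagram with connector $\pi'$. Then $d(v_{\pi'})=\pm1$, and $d(v_\pi)=0$ if $\pi\ne\pi'$ and $\cro(\pi)\ge\cro(\pi')$.
\end{Lemma}
\begin{proof}
We may take $q$ to be an indeterminate. Expand each $T^{\pm1}$ by \eqref{T}, and each cup and cap by colours. Each term is a multiple of a planar diagram whose strands each have a single colour. In it, every crossing of $d$ has either been kept, as a flip, or been replaced by two disjoint arcs. The term vanishes on $v_\pi$ unless its connector is $\pi$, and then it has at least $\cro(\pi)$ crossings. If $\cro(\pi)\ge\cro(\pi')$, all crossings must have been kept, so $\pi=\pi'$. In that case only one term survives. Its crossings are between strands of different colours, where $\alpha_{ab}=1$, so its value is $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{basis}]
The inverse of \eqref{bend} takes reduced diagrams to reduced diagrams, up to sign, and is bijective on connectors. So it suffices to prove (1) for $\Hom(2l,0)$. Put $k=(2l-1)!!$ and consider
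\[\Bbbk^k\twoheadrightarrow\B_{q,l}\twoheadrightarrow\End(l)\cong\Hom(2l,0)\longrightarrow\Bbbk^k.\]
The two surjections come from Lemma~\ref{span}, and the last map is $g\mapsto(g(v_\pi))_\pi$. By Lemma~\ref{triangular}, the last map sends the chosen diagrams to a basis of $\Bbbk^k$. The composite is thus a surjective endomorphism of $\Bbbk^k$, hence bijective. So every arrow is bijective, which proves both parts.
\end{proof}

The proof also shows that the spanning set of Lemma~\ref{span} is a basis. Let $A=\bigoplus_{m,s}\Hom(m,s)$, regarded as an ungraded locally unital algebra. Let $A_{<r}$ be its ideal generated by the $1_n$ with $n<r$. Write $\triv$ and $\sgn$ for the rank one $H_2$-modules on which $T$ acts by $q$ and $-q^{-1}$.

\begin{Cor}\label{layers}
In $A/A_{<r}$:
\begin{itemize}
\item[(1)] the image of $\End(r)$ is isomorphic to $H_r$;
\item[(2)] the image of $\Hom(r+2,r)$ is isomorphic to $(\sgn\boxtimes H_r)\otimes_{H_2\otimes H_r}H_{r+2}$, with $hc_1h'$ corresponding to $h\otimes h'$.
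\end{itemize}
\end{Cor}
\begin{proof}
By Lemma~\ref{normal}, $\End(r)\cap A_{<r}$ is the ideal generated by the $E_i$. So (1) follows from the presentation of $\B_{q,r}$.

By the same lemma, the space in (2) is spanned by the $T_wc_1T_d$, where $w\in\mathfrak S_r$ and $d$ is a minimal right coset representative for $\mathfrak S_2\times\mathfrak S_r$. Left multiplication by $u_1$ sends these to distinct basis elements with $f=1$ in Lemma~\ref{span}. It sends $\Hom(r+2,r)\cap A_{<r}$ into the span of the basis elements with $f\ge2$. So the $T_wc_1T_d$ are independent modulo $A_{<r}$.
\end{proof}

\section{Jucys--Murphy elements and standard modules}
From now on $\Bbbk$ is an algebraically closed field and $z\ne0$. Let $e\in\{2,3,\dots,\infty\}$ be the multiplicative order of $q^2$.

\subsection{Standard modules}
The box in row $i$ and column $j$ has content $j-i$. We write $\ct(\square)$ for the content of a box and $\ct(\lambda)$ for the sum of the contents of $\lambda$. Put $L_1=1$, $L_{i+1}=T_iL_iT_i$ and $Z_n=L_1\cdots L_n$. The algebra $H_n$ is semisimple if and only if $n<e$. In that case we use the following classical facts (see \cite{Ma}).
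\begin{itemize}
\item[(H1)] The simple right modules $S^\lambda$ are indexed by the partitions of $n$. Each has a basis indexed by standard tableaux, on which $L_i$ acts by $q^{2\ct(\square)}$, where $\square$ is the box containing $i$. Thus $Z_n$ acts by $q^{2\ct(\lambda)}$.
\item[(H2)] Restriction to $H_{n-1}$ removes a box in all possible ways, and induction from $H_{n-1}$ adds one.
\item[(H3)] (Pieri's rule.) The module $\sgn\boxtimes S^\lambda$ (resp.\ $\triv\boxtimes S^\lambda$) occurs in the restriction of $S^\mu$ to $H_2\otimes H_{n-2}$ if and only if $\mu$ is $\lambda$ with two boxes added in different rows (resp.\ columns).
\item[(H4)] The anti-automorphism $T_i\mapsto-T_i^{-1}$ takes a primitive idempotent for $S^\lambda$ to one for $S^{\lambda^t}$, where $\lambda^t$ is the transpose.
\end{itemize}

Our $A$-modules are right modules $M=\bigoplus_nM_n$, with $M_n=M1_n$ finite dimensional. Let $|\lambda|=r<e$. By Corollary~\ref{layers}(1), $S^\lambda$ is a simple $\End(r)$-module. Fix a primitive idempotent $\eps_\lambda\in\End(r)$ with $S^\lambda\eps_\lambda\ne0$. The projective module $\eps_\lambda A$ has a unique simple quotient $L(\lambda)$, and $L(\lambda)$ is a subquotient of $M$ if and only if $M\eps_\lambda\neq0$.

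Say that $M$ has \emph{type} $\lambda$ if $M_n=0$ for $n<r$, $M$ is generated by $M_r$, and $M_r$ is a sum of copies of $S^\lambda$. The standard module
\[\Delta(\lambda)=\eps_\lambda(A/A_{<r})\]
has type $\lambda$ and head $L(\lambda)$, and $\Delta(\lambda)_r=L(\lambda)_r=S^\lambda$. These are the modules so named in \cite{RS}. If $L$ is any simple module whose lowest nonzero degree is $r<e$, then $L_r$ is a simple $H_r$-module, so $L$ is some $L(\lambda)$.

\subsection{Jucys--Murphy elements}
Define $X_1=1$ and $X_{i+1}=T'_iX_iT_i\in\End(i+1)$. We regard $X_i$ as an element of $\End(l)$ for every $l\ge i$. Its image in the quotient $H_l$ is $L_i$.

\begin{Lemma}\label{JM}
\begin{itemize}
\item[(1)] $X_{s+1}(g\otimes1)=(g\otimes1)X_{m+1}$ for all $g:m\to s$. In particular the $X_i$ commute.
\item[(2)] $c_iX_{i+1}=q^{-2}c_iX_i$.
\end{itemize}
\end{Lemma}
\begin{proof}
(1) We have $X_{n+1}=\tau_n\sigma_n$ with $\sigma_n=T_1\cdots T_n$ and $\tau_n=T'_n\cdots T'_1$. So it suffices to show that
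\[\sigma_s(g\otimes1)=(1\otimes g)\sigma_m,\qquad\tau_s(1\otimes g)=(g\otimes1)\tau_m.\]
Each identity is preserved by composition, by linear combination, and by tensoring $g$ with identity morphisms. The first holds for $g=T,u,c$ by (R1), (R4) and Lemma~\ref{rel}(1). The second holds for $g=T',u,c$ by (R1) and Lemma~\ref{rel}(2),(3).

(2) Put $Y_i=c_iX_i$. As $c_{i+1}T'_i=c_iT_{i+1}$, we have $Y_{i+1}=Y_iT_{i+1}T_i$. Now $Y_1T_1=-q^{-1}Y_1$, so the braid relation gives $Y_iT_i=-q^{-1}Y_i$ for all $i$ by induction. Since $cT'=-q^{-1}c$, we get $c_iX_{i+1}=-q^{-1}Y_iT_i=q^{-2}Y_i$.
\end{proof}

A \emph{weight} of $M_l$ is a sequence of simultaneous eigenvalues of $X_1,\dots,X_l$. A \emph{path} to $\lambda$ is a sequence of partitions from $\emptyset$ to $\lambda$ in which each step adds or removes a box. A step that adds $\square$ has \emph{label} $\ct(\square)$, and a step that removes $\square$ has label $\ct(\square)-1$.

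\begin{Lemma}\label{weights}
Let $M$ have type $\lambda$ and let $l<e$. Every weight of $M_l$ is $(q^{2i_1},\dots,q^{2i_l})$, where $i_1,\dots,i_l$ are the labels of a path to $\lambda$.
\end{Lemma}
\begin{proof}
We use induction on $l$. Put $r=|\lambda|$. The case $l=r$ is (H1), so assume $l\ge r+2$. Define a module $\Res M$ by $(\Res M)_n=M_{n+1}$, with $g$ acting as $g\otimes1$. By Lemma~\ref{JM}(1), the operators $X_{n+1}$ form an endomorphism $X$ of $\Res M$.

Let $K\subseteq\Res M$ be the submodule generated by $(\Res M)_{r-1}=M_r$, with $K=0$ if $r=0$. On $M_r$, $X$ acts as $L_r$. So $K$ is a sum of modules of the types $\lambda-\square$, on which $X$ acts by $q^{2\ct(\square)}$.

The quotient $Q=(\Res M)/K$ vanishes in degrees $\le r$. By \eqref{bend}, every morphism $n+1\to r$ has the form $c_{r+1}(g\otimes1)$. So $Q$ is generated by the image of $M_rc_{r+1}$, and we have a surjection of $H_{r+1}$-modules
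\[M_r\otimes_{H_r}H_{r+1}\twoheadrightarrow Q_{r+1},\qquad v\otimes h\mapsto vc_{r+1}h.\]
By Lemma~\ref{JM}(2), $X$ lifts to the map $v\otimes h\mapsto q^{-2}v\otimes L_{r+1}h$. As $L_{r+1}=Z_r^{-1}Z_{r+1}$, this map is the scalar $q^{2\ct(\square)-2}$ on the $S^{\lambda+\square}$-isotypic component. Hence $Q$ is a sum of modules of the types $\lambda+\square$, on which $X$ acts by $q^{2\ct(\square)-2}$.

Now apply the induction hypothesis, in degree $l-1$, to these submodules of $K$ and $Q$.
\end{proof}

Let $\gamma(\lambda)=\sum_{\square\in\lambda}(-1)^{\ct(\square)}$. It is unchanged by transposition and by removal of a domino. On the $2$-cores $\emptyset,(1),(2,1),(3,2,1),\dots$ it takes the distinct values $0,1,-1,2,-2,\dots$. So two partitions have the same $2$-core exactly when they have the same value of $\gamma$.

\begin{Cor}\label{core}
Suppose $|\nu|<e$ and $L(\nu)$ is a subquotient of $\Delta(\lambda)$. Then the content sequence of each standard $\nu$-tableau is the label sequence of a path to $\lambda$. In particular $\gamma(\nu)=\gamma(\lambda)$.
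\end{Cor}
\begin{proof}
We may assume $\nu\ne\emptyset$. By (H1) and Lemma~\ref{weights}, there is a path whose labels agree with the given contents modulo $e$. The contents fill an interval $I\ni0$ of fewer than $e$ integers. So neither integer adjacent to $I$ is congruent to an element of $I$. The labels also fill an interval containing $0$, since each label is $0$ or differs by $1$ from an earlier one. Hence the labels lie in $I$, and the congruences are equalities. Finally, a step with label $i$ changes $\gamma$ by $(-1)^i$, whether it adds or removes a box.
\end{proof}

\section{Blocks of the category and of its endomorphism algebras}
As in \cite{RS}, two simple modules lie in the same \emph{block} if they are joined by a finite chain of nonsplit extensions between simple modules, taken in either direction.

For partitions of size less than $e$, write $\lambda\to\mu$ if $\eps_\lambda A\eps_\mu\ne0$. By Lemma~\ref{rel}(1), the assignment
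\[\phi(T_i)=-T_i^{-1},\qquad\phi(u_i)=-c_i,\qquad\phi(c_i)=u_i\]
respects (R1)--(R5) and the interchange relations when products are reversed. So it defines an anti-automorphism of $A$ fixing each $1_n$. By (H4), $\phi(\eps_\lambda)$ is conjugate to $\eps_{\lambda^t}$. Thus $\lambda\to\mu$ if and only if $\mu^t\to\lambda^t$.

\begin{Lemma}\label{onlyif}
If $\lambda\to\mu$, there is a partition $\kappa$ with $|\kappa|\le\min(|\lambda|,|\mu|)$ such that $L(\mu)$ is a subquotient of $\Delta(\kappa)$ and $L(\lambda^t)$ is a subquotient of $\Delta(\kappa^t)$. In particular $\lambda$ and $\mu$ have the same $2$-core.
\end{Lemma}
\begin{proof}
Take $0\ne x\in\eps_\lambda A\eps_\mu$, and let $r$ be minimal with $x\in A_{<r+1}$. Then $r\le\min(|\lambda|,|\mu|)$, and $\eps_\lambda\bar A1_r\bar A\eps_\mu\neq0$ in $\bar A=A/A_{<r}$. In $1_r\bar A1_r=H_r$, the identity is a sum of conjugates of idempotents $\eps_\kappa$ with $|\kappa|=r$. So $\eps_\lambda\bar A\eps_\kappa\ne0$ and $\eps_\kappa\bar A\eps_\mu\neq0$ for some such $\kappa$. The second condition says that $\Delta(\kappa)\eps_\mu\neq0$. Applying $\phi$ to the first gives $\Delta(\kappa^t)\eps_{\lambda^t}\ne0$. The last assertion follows from Corollary~\ref{core}.
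\end{proof}

\begin{Lemma}\label{domino}
Let $\mu$ be obtained from $\lambda$ by adding a domino, with $|\mu|<e$. Then $\lambda\to\mu$ if the domino is vertical, and $\mu\to\lambda$ if it is horizontal. If $e>2$, then also $(2)\to(1,1)$.
\end{Lemma}
\begin{proof}
Let the domino be vertical and put $r=|\lambda|$. By Corollary~\ref{layers}(2), the $H_{r+2}$-module $\Delta(\lambda)_{r+2}$ is induced from $\sgn\boxtimes S^\lambda$. So it contains $S^\mu$, by (H3). Since $Tu=qu$, the action of $u_1$ is an $H_2\otimes H_r$-map $\Delta(\lambda)_{r+2}\to\triv\boxtimes S^\lambda$. This map kills $S^\mu$, again by (H3). Hence $S^\mu$ is an $\End(r+2)$-submodule killed by $E_1$, and $\Delta(\lambda)\eps_\mu\ne0$. The horizontal case follows by applying $\phi$.

The algebra $\End(2)$ has basis $1,T,E$ and radical $\Bbbk E$. We may take $\eps_{(2)}=(T+q^{-1})/(q+q^{-1})$ and $\eps_{(1,1)}=1-\eps_{(2)}$. Then $\eps_{(2)}E\eps_{(1,1)}=E\ne0$.
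\end{proof}

For a finite dimensional algebra, linkage through projective modules is the same as linkage by extensions. For the infinite dimensional algebra $A$ this needs a finiteness argument. The next lemma supplies one, and has no other use.

\begin{Lemma}\label{ext}
If $e=\infty$ and $\lambda\to\mu$, then $L(\lambda)$ and $L(\mu)$ lie in the same block.
\end{Lemma}
\begin{proof}
We first show that only finitely many $\nu$ satisfy $\lambda\to\nu\to\mu$. Put $r=\max(|\lambda|,|\mu|)$, and take such a $\nu\ne\emptyset$. By Lemma~\ref{onlyif}, $L(\nu)$ is a subquotient of some $\Delta(\kappa)$ with $|\kappa|\le r$, and the same is true of $L(\nu^t)$. We claim that
\begin{equation}\label{bounds}
|\nu|\ge\nu_1(\nu_1-r),\qquad\ct(\nu)\le r\nu_1-\tfrac12(|\nu|-r).
\end{equation}
Let $h$ be the height of the last column of $\nu$. By Corollary~\ref{core}, $\nu_1-h$ is the last label of a path to $\kappa$, so it is less than $r$. This gives the first inequality.

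For the second, write $|\nu|=|\kappa|+2f$. The recursion for the $L_i$, applied four times, gives $L_{2i+1}L_{2i+2}=W_iL_{2i-1}L_{2i}W_i$. Also $c_1c_3W=c_1c_1=-c_1c_3$, so $c_1^fW_i=-c_1^f$ for $i<f$. As $L_1L_2=T_1^2$, it follows that $c_1^fZ_{2f}=q^{-2f}c_1^f$. By Lemma~\ref{normal}, $S^\kappa c_1^f$ generates the semisimple $H_{|\nu|}$-module $\Delta(\kappa)_{|\nu|}$. So $q^{-2f}$ is an eigenvalue of $Z_{2f}$ on its constituent $S^\nu$. Hence some $2f$ boxes of $\nu$ have total content $-f$. There are at most $r$ other boxes, each of content less than $\nu_1$. This proves \eqref{bounds}.

Let $m=\max(\nu_1,\nu_1^t)$. Apply \eqref{bounds} to $\nu$ and $\nu^t$, and use $\ct(\nu^t)=-\ct(\nu)$. We get $m(m-r)\le|\nu|\le2rm+r$. So $m\le4r$, and there are finitely many $\nu$.

Now take $0\ne x\in\eps_\lambda A\eps_\mu$. Let $M$ be the quotient of $\eps_\lambda A$ by a submodule that is maximal among those not containing $x$. Every nonzero submodule of $M$ contains the image of $x$. So $M$ is indecomposable, and $M\eps_\nu\ne0$ implies $\lambda\to\nu\to\mu$. Thus the length of $M$ is at most $\sum_\nu\dim M\eps_\nu<\infty$. The composition factors of an indecomposable module of finite length lie in one block, and those of $M$ include $L(\lambda)$ and $L(\mu)$.
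\end{proof}

\begin{Theorem}\label{blocks}
\begin{itemize}
\item[(1)] Let $e=\infty$. Then $L(\lambda)$ and $L(\mu)$ lie in the same block of $A$ if and only if $\lambda$ and $\mu$ have the same $2$-core.
\item[(2)] Let $1\le l<e$. The simple $\B_{q,l}$-modules are the $L(\lambda)1_l$ with $\lambda\neq\emptyset$ and $l-|\lambda|\in2\mathbb N$. Two of them lie in the same block if and only if their partitions have the same $2$-core.
\item[(3)] For every $e$, the algebra $A$ is not semisimple.
\item[(4)] For every $e$, the algebra $\B_{q,1}$ is semisimple, and $\B_{q,l}$ is not semisimple if $l\ge2$.
\end{itemize}
\end{Theorem}
\begin{proof}
(1) A nonsplit extension with head $L(\lambda)$ and socle $L(\mu)$ is a quotient of $\eps_\lambda A$, so it gives $\lambda\to\mu$. Hence the $2$-core is constant on blocks, by Lemma~\ref{onlyif}. Conversely, Lemmas~\ref{domino} and \ref{ext} join every partition to its $2$-core.

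(2) By Theorem~\ref{basis}, $\B_{q,l}=1_lA1_l$. So its simple modules are the nonzero $L1_l$ with $L$ a simple $A$-module. Any such $L$ is an $L(\lambda)$ with $l-|\lambda|\in2\mathbb N$. By (R5), the field $\Bbbk$ placed in degree $0$ is an $A$-module. It is $L(\emptyset)$, so $L(\emptyset)1_l=0$.

If $r=|\lambda|>0$, then (R3) gives $1_r=xy$ for some $y:r\to l$ and $x:l\to r$. So $\hat\eps_\lambda=y\eps_\lambda x$ is a primitive idempotent of $\B_{q,l}$ belonging to $L(\lambda)1_l\neq0$. Moreover $\hat\eps_\lambda\B_{q,l}\hat\eps_\mu\cong\eps_\lambda A\eps_\mu$. The blocks are therefore the classes of the equivalence relation generated by $\to$ on the nonempty partitions of $l,l-2,\dots$. By Lemma~\ref{onlyif} the $2$-core is constant on each class. By Lemma~\ref{domino} each partition is equivalent to its $2$-core if that is nonempty, and to $(2)$ otherwise.

(3) The algebra $1_2A1_2$ has the nonzero nilpotent ideal $\Bbbk E$.

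(4) We have $\B_{q,1}=\Bbbk$. If $l\ge e$, the quotient $H_l$ of $\B_{q,l}$ is not semisimple. If $2\le l<e$, then by (2) some block contains two simple modules: take $(l)$ and $(l-2)$ if $l>2$, and $(2)$ and $(1,1)$ if $l=2$.
\end{proof}

\end{document}
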